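\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\br}{br}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Imitation and Forests:\\ Short Proofs for Protocol Design under Asymmetric Rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A receiver with finitely many memory states learns from a biased sender who decides when the evidence stops. \citet{LM} show that he loses nothing by using a parsimonious protocol, and they compute his optimal payoff. We give short, self-contained proofs of both results. The first follows from a single incentive constraint: the sender who knows the state is low can imitate the sender who knows it is high. The second follows by writing absorption probabilities as sums over forests, each containing one signal per transient state. The same representation explains indecision and gives the exact limiting probability of polarization.
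\end{abstract}

\section{Introduction}

A decision-maker who can remember little must often rely on an expert who has no such limitation and wants a particular decision. Even if the expert cannot falsify evidence, she can choose when to stop producing it, and that choice can depend on what she privately knows. How should the decision-maker use his memory? Can he profit from the information in her timing?

\citet{LM} answer these questions for a receiver who commits to an automaton with $m$ states. Their model adds a strategic sender to the finite-memory learning problem of \citet{HC}, whose behavioral content was developed by \citet{Wilson}.\footnote{\citet{BOS} survey inference with limited memory. \citet{MP} study an adversary who chooses the distribution of each signal rather than the stopping time.} Their central result is that \emph{parsimonious} protocols suffice. Such a protocol has two absorbing states, one for each decision, and rules against the sender if she stops anywhere else. Their proof uses nine lemmas and two iterative procedures. The first procedure reshapes the recurrent classes of the automaton. The second removes the states where the two sender types behave differently, by solving a sequence of linear programs.

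We obtain the parsimonious protocol in one step. The two types want the same action, and the low type can copy the high type's stopping rule. Any departure from that rule therefore helps the low type and hurts the receiver. So the receiver builds the high type's rule into the automaton and imposes it on both. The memory states where she would have stopped become free, and two of them serve as the absorbing states. Letting a mechanism carry out an agent's strategy is the familiar idea behind the revelation principle \citep{Myerson}, and replacing a terminal state by a lottery over two absorbing states is a device of Liu and Miao. What shortens the proof is that only the high type's stopping problem has to be consulted.

We also simplify the computation of the receiver's value. Liu and Miao convert an absorbing protocol into a recurrent one, following \citet{Hellman}, and invoke the likelihood-ratio bound of \citet{HC} together with its equality conditions. We use the classical forest formula for absorption probabilities \citep{FW,LR,PT}, whose short proof we include. It shows that a protocol with $m-2$ transient states decides as if it had seen exactly $m-2$ signals. The upper bound, its strictness, and its asymptotic attainment can all be read from this formula. Tree formulas have a history in finite-memory inference: \citet{LR} use one to bound the degree of the polynomials that describe a finite-state estimator, and our count of signals is the same idea.\footnote{See also \citet{Shubert} for an early statement of the tree formula, and \citet{SV} for graph-theoretic comparisons of two Markov chains.}

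Theorems \ref{thm:pars} and \ref{thm:value} are the main results. Theorems \ref{thm:indecision} and \ref{thm:polar} derive the behavioral implications from the same tools. All four are due to Liu and Miao and keep their numbering, except that Theorem \ref{thm:polar} replaces their positive lower bound on polarization by an exact limit. No result of their paper, or of \citet{HC}, is assumed.

\section{Model}

\subsection{Basic Setup}

The model is that of \citet{LM}. The state of nature $\theta\in\{H,L\}$ equals $H$ with probability $p\in(0,1)$. Only the sender (she) observes it, and we call it her \emph{type}. The receiver (he) takes action $H$ or $L$. He earns $1$ if the action equals $\theta$, and she earns $1$ if the action is $H$. All other payoffs are $0$. Given $\theta$, signals $s_0,s_1,\dots$ are i.i.d.\ draws from a finite set $S$ with distribution $\pi^\theta$. Both distributions have full support, and $\pi^H\ne\pi^L$.

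The receiver commits to a \textbf{protocol} $\Pi=(f,g,a)$ on $M=\{1,\dots,m\}$, where $m\ge2$. The initial memory state $m_0$ is drawn from $g\in\Delta(M)$. After signal $s_t$, the next state $m_{t+1}$ is drawn from $f(m_t,s_t)\in\Delta(M)$. A state $i$ is \emph{absorbing} if $f(i,s)(i)=1$ for all $s$.

The sender sees the protocol and the current memory state. Her strategy $\sigma(i,\theta)\in[0,1]$ is the probability that she stops in state $i$ rather than generate another signal. The game ends when she stops or an absorbing state is reached. If it ends in state $i$, action $H$ is taken with probability $a(i)$ and action $L$ otherwise. If it never ends, both players get $0$. Payoffs are not discounted.

We write $\Pr^\theta$ and $\E^\theta$ for the Markov chain $(m_t)$ obtained when signals never stop. By full support, the set of states accessible from a given state does not depend on $\theta$.

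\subsection{Expected Payoffs}

Let $z_\theta(\sigma)$ be the probability that action $H$ is taken, given $\theta$. It depends only on $\sigma(\cdot,\theta)$. The sender's payoff is $pz_H(\sigma)+(1-p)z_L(\sigma)$, so her set of best responses $\br(\Pi)$ consists of the strategies that maximize both $z_H$ and $z_L$. The receiver's payoff satisfies
\begin{equation}\label{eq:UR}
U^R(\Pi,\sigma)\le p\,z_H(\sigma)+(1-p)\bigl(1-z_L(\sigma)\bigr),
\end{equation}
with equality if the game ends almost surely.

\section{Examples}

Let $p=\frac12$, $S=\{h,l\}$, and $\pi^H(h)=\pi^L(l)=q\in(\frac12,1)$. Each example illustrates one of the two arguments.

\begin{example}[Imitation]
Take three states and start in state $2$. Signal $h$ leads to state $3$ and signal $l$ to state $1$, both absorbing. Let $a(1)=0$, $a(2)=\frac12$, and $a(3)=1$. Type $H$ generates a signal and obtains $q$. Type $L$ could do the same and obtain $1-q$, but she prefers to stop and obtain $\frac12$. The types separate, and the receiver earns $\frac12q+\frac14$. If he sets $a(2)=0$, both types follow the rule of type $H$, and he earns $q$. Separation was a loss to him, because type $L$ separates only when it pays.
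\end{example}

\begin{example}[Forests]\label{ex:forest}
Take four states, with $1$ and $4$ absorbing, and start in state $2$. Signal $h$ moves the state up and $l$ moves it down, except that a move into an absorbing state succeeds only with probability $\epsilon$; otherwise the state is unchanged. Write $x=\pi^\theta(h)$ and $y=\pi^\theta(l)$. There are three ways to choose one move at each transient state without creating a cycle:
\[
\begin{array}{c|ccc}
\text{moves}&2\to3\to4&3\to2\to1&2\to1,\ 3\to4\\ \hline
\text{product of probabilities}&\epsilon x^2&\epsilon y^2&\epsilon^2xy
\end{array}
\]
Only the first leads from $2$ to $4$, and the probability of absorption in $4$ is its share of the total, $x^2/(x^2+y^2+\epsilon xy)$. However long the game lasts, every term contains just two signals. The third term mixes $h$ with $l$. It can be made negligible, but it cannot be removed.
\end{example}

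\section{Structure of Optimal Protocols}

\subsection{Optimality of Parsimonious Protocols}

\begin{definition}
A protocol is \textbf{parsimonious} if it has two absorbing states, all its other states are transient, and $a$ equals $1$ at one absorbing state and $0$ at every other state.
\end{definition}

In a parsimonious protocol we label the absorbing states $1$ and $m$, with $a(m)=1$, and write $\mu_j^\theta$ for the $\Pr^\theta$-probability of absorption in $j\in\{1,m\}$. The following facts about the sender's problem are standard \citep[Chapter III]{DY}. Complete proofs of all results are in the appendix.

\begin{lemma}\label{lem:stop}
\textup{(i)} For any protocol and any type $\theta$, there is a set $B_\theta\subseteq M$ such that stopping at the first visit to $B_\theta$ is optimal for that type. It contains every absorbing state and is reached almost surely, from any memory state, under both states of nature. In particular, $\br(\Pi)\ne\emptyset$.

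\textup{(ii)} If $\Pi$ is parsimonious, every best response gives the receiver
\[
U^R(\Pi):=p\,\mu_m^H+(1-p)\,\mu_1^L.
\]
\end{lemma}

\begin{theorem}\label{thm:pars}
For every protocol $\Pi$ with $m$ states, there is a parsimonious protocol $\Pi'$ with at most $m$ states such that
\[
\sup_{\sigma\in\br(\Pi)}U^R(\Pi,\sigma)\le U^R(\Pi').
\]
\end{theorem}

A parsimonious protocol with fewer than $m$ states can be padded with states that are never entered and that move to state $1$ after every signal. We may therefore take it to have exactly $m$ states. Theorem \ref{thm:pars} and Lemma \ref{lem:stop}(ii) show that the selection among best responses does not affect the receiver's value.

\begin{corollary}
Over protocols with $m$ states,
\[
V_m:=\sup_\Pi\sup_{\sigma\in\br(\Pi)}U^R(\Pi,\sigma)
=\sup_\Pi\inf_{\sigma\in\br(\Pi)}U^R(\Pi,\sigma)
=\sup_{\Pi\text{ parsimonious}}U^R(\Pi).
\]
\end{corollary}

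\subsection{From General to Parsimonious Protocols}

The proof of Theorem \ref{thm:pars} has two steps.
\begin{enumerate}
\item Suppose both types were made to stop at the first visit to $B_H$. Type $H$ would obtain action $H$ as often as before. Type $L$ would obtain it no more often, since this rule was already available to her. The receiver would weakly gain in both states of nature.
\item He can enforce the rule. He deletes $B_H$, adds two absorbing states, and replaces each entry into $j\in B_H$ by the lottery $a(j)$ over them. This needs no extra memory unless $B_H$ is a single state, and in that case the outcome is a fixed lottery, which two states can implement.
\end{enumerate}

\section{Payoff Characterization}

Let $\ell(s)=\pi^H(s)/\pi^L(s)$. Let $\bar\ell$ and $\underline\ell$ be its largest and smallest values, attained at signals $h$ and $l$. Put
\[
\gamma=\bar\ell/\underline\ell>1,\quad n=m-2,\quad \Gamma=\gamma^{n},\quad
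\bar p=\max\{p,1-p\},\quad\underline p=1-\bar p,\quad\kappa=\bar p/\underline p.
\]
Fix a parsimonious protocol, and let $T=\{2,\dots,m-1\}$ be its $n$ transient states.

\begin{definition}
An \textbf{arrow} at $i\in T$ is a pair $(s,j)\in S\times M$ with $f(i,s)(j)>0$. It points to $j$ and has weight $w_i^\theta(s,j)=\pi^\theta(s)f(i,s)(j)$. A \textbf{forest} $\phi$ selects one arrow at each $i\in T$ so that the arrows form no cycle, a loop counting as a cycle. Its weight $w^\theta(\phi)$ is the product of the weights of its arrows.
\end{definition}

Following the arrows of $\phi$ from any $i\in M$ leads to a \emph{root} $r_\phi(i)\in\{1,m\}$. Forests exist: select at each state the first arrow of a shortest path to absorption. (If $n=0$, there is one empty forest, of weight $1$.) Let $Z^\theta=\sum_\phi w^\theta(\phi)$. Under the probability measure $Q^\theta$, draw $\phi$ with probability $w^\theta(\phi)/Z^\theta$, draw $i_0\sim g$ independently, and set $r=r_\phi(i_0)$.

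\begin{lemma}[Forest formula]\label{lem:forest}
The probability of absorption in $m$, starting from $i$, is $\chi_i^\theta=Q^\theta(r_\phi(i)=m)$. Hence $\mu_j^\theta=Q^\theta(r=j)$ for $j\in\{1,m\}$.
\end{lemma}

A forest contains $n$ signals, so its likelihood ratio varies by a factor of at most $\gamma^n$. This gives the basic limit on learning.

\begin{lemma}\label{lem:spread}
Every parsimonious protocol satisfies
\begin{equation}\label{eq:spread}
\mu_m^H\mu_1^L\le\Gamma\,\mu_1^H\mu_m^L.
\end{equation}
The inequality is strict if $m\ge4$ and all four probabilities are positive.
\end{lemma}

As in \citet{LM}, it remains to maximize the receiver's payoff subject to \eqref{eq:spread} and to approach the maximum with a longer version of Example \ref{ex:forest}.

\begin{theorem}\label{thm:value}
\textup{(i)} For every $m\ge2$,
\[
V_m=\begin{cases}
\displaystyle\bar p+\underline p\,\frac{(\sqrt\Gamma-\sqrt\kappa)^2}{\Gamma-1}&\text{if }\Gamma>\kappa,\\[1em]
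\bar p&\text{if }\Gamma\le\kappa.
\end{cases}
\]

\textup{(ii)} If $\Gamma>\kappa$ and $m\ge4$, no protocol attains $V_m$.
\end{theorem}

\section{Implications for Belief Updating and Behavior}

Assume $\Gamma>\kappa$. An \emph{optimal sequence} is a sequence of parsimonious $m$-state protocols whose payoffs converge to $V_m$. All limits in this section are taken along such a sequence, whose index we suppress.

\subsection{Information Disengagement}

A parsimonious protocol eventually stops responding to signals, and it does so with the wrong decision a nonvanishing fraction of the time.

\begin{corollary}\label{cor:limits}
Along every optimal sequence,
\[
\mu_m^H\to\alpha^*:=\frac{\Gamma-\sqrt{\Gamma(1-p)/p}}{\Gamma-1},\qquad
\mu_1^L\to\beta^*:=\frac{\Gamma-\sqrt{\Gamma p/(1-p)}}{\Gamma-1},
\]
and both limits lie in $(0,1)$.
\end{corollary}

\subsection{Indecision Near the Decision Point}

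Let $\tau$ be the absorption time, and let $N_i^\theta$ be the expected number of visits to $i\in T$. Far enough along an optimal sequence these numbers are positive, and we label $T$ so that $\rho_i=N_i^H/N_i^L$ is nondecreasing in $i$.\footnote{The relative hitting frequencies of \citet{LM} are the $N_i^\theta$ normalized to sum to one, so the ordering is theirs. The event $\tau=0$ has vanishing probability, and the convention adopted on it is immaterial.}

\begin{theorem}\label{thm:indecision}
Let $m\ge4$. Along every optimal sequence, the following hold.

\textup{(i)} For each $\theta$,
\begin{align*}
{\Pr}^\theta\bigl(m_{\tau-1}=2,\ \ell(s_{\tau-1})=\underline\ell\mid m_\tau=1\bigr)&\to1,\\
{\Pr}^\theta\bigl(m_{\tau-1}=m-1,\ \ell(s_{\tau-1})=\bar\ell\mid m_\tau=m\bigr)&\to1.
\end{align*}

\textup{(ii)} For all $i\in T$ and $s\in S$, $f(i,s)(\{1,m\})\to0$.
\end{theorem}

Part (ii) has a simple explanation. Near the optimum, almost all weight lies on forests whose signals are all at the same extreme. An arrow into an absorbing state can be inserted into any forest, and it spoils the forests of at least one extreme. It must therefore have little weight.

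\subsection{Polarization}

Run two copies of a parsimonious protocol on the same signal sequence, with independent initial draws and transition randomizations. Let $\lambda^\theta$ be the probability, given $\theta$, that they are absorbed in different states.

\begin{theorem}\label{thm:polar}
Let $m\ge4$. Along every optimal sequence,
\[
\lambda^H\to2\alpha^*(1-\alpha^*)>0,\qquad\lambda^L\to2\beta^*(1-\beta^*)>0.
\]
\end{theorem}

These are the disagreement probabilities of two receivers with conditionally independent signals. In the limit, sharing all the evidence does nothing to make the receivers agree.

\section{Discussion of Assumptions}

\textbf{The Prior.} The protocol $\Pi'$ constructed for Theorem \ref{thm:pars} does not depend on $p$, and it weakly raises the probability of a correct decision in each state of nature. The same $\Pi'$ therefore works for every prior and for any positive rewards for the two correct decisions.

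\textbf{The Sender's Information.} The rule in Lemma \ref{lem:stop}(i) is optimal among all history-dependent rules. The proofs thus apply unchanged when the sender may condition on all past signals and memory states. They do not cover a sender who sees only the signals, since her stopping rule need not be described by a set of memory states.

\appendix
\bigskip
\begin{center}
{\Large\textbf{Appendix: Omitted Proofs}}
\end{center}

\section{Proof of Lemma \ref{lem:stop}}

(i) Let $v(i)$ be the supremum, over all stopping rules, of the payoff of type $\theta$ starting from $i$. Conditioning on the first period gives
\[
v(i)=\max\bigl\{a(i),\ \E^\theta[v(m_1)\mid m_0=i]\bigr\}.
\]
Put $B_\theta=\{i:v(i)=a(i)\}$. Given $i$, let $j$ maximize $a$ among the states accessible from $i$, including $i$ itself. No state accessible from $j$ has a higher value of $a$, so $j\in B_\theta$. Thus $B_\theta$ contains every absorbing state and is accessible from every state. Since $M$ is finite, its hitting time $\tau$ is almost surely finite under both states of nature. The process $v(m_{t\wedge\tau})$ is a bounded $\Pr^\theta$-martingale, so $v(i)=\E^\theta[a(m_\tau)\mid m_0=i]$. Stopping at $\tau$ is therefore optimal.

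(ii) Action $H$ is taken only in state $m$, so $z_\theta(\sigma)\le\mu_m^\theta$, with equality if the sender waits for absorption. Every best response thus has $z_\theta(\sigma)=\mu_m^\theta$. The game ends almost surely, so \eqref{eq:UR} holds with equality. \qed

\section{Proof of Theorem \ref{thm:pars}}

Let $B=B_H$, let $\tau$ be its hitting time, and put $x_\theta=\E^\theta[a(m_\tau)]$. Take any $\sigma\in\br(\Pi)$. Stopping at $\tau$ is optimal for type $H$ and feasible for type $L$, so $z_H(\sigma)=x_H$ and $z_L(\sigma)\ge x_L$. By \eqref{eq:UR},
\[
U^R(\Pi,\sigma)\le p\,x_H+(1-p)(1-x_L).
\]
By Lemma \ref{lem:stop}(ii), it suffices to find a parsimonious $\Pi'$, with at most $m$ states, that reaches its $H$-state with probability $x_\theta$ for each $\theta$.

If $B=\{b\}$, then $x_H=x_L=a(b)$. Let $\Pi'$ consist of two absorbing states, and start in the $H$-state with probability $a(b)$.

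If $|B|\ge2$, delete $B$ and add two absorbing states, one for each action. This leaves $m-|B|+2\le m$ states. Redirect each initial or transition probability assigned to $j\in B$, sending the fraction $a(j)$ to the $H$-state and the rest to the $L$-state. Keep all other probabilities, and prescribe $L$ on $M\setminus B$. The new chain follows the old one before time $\tau$ and is absorbed at time $\tau$. Since $\tau$ is almost surely finite from every state, $\Pi'$ is parsimonious. It reaches its $H$-state with probability $\E^\theta[a(m_\tau)]=x_\theta$. \qed

\section{Proof of Theorem \ref{thm:value}}

\subsection{Proof of Lemma \ref{lem:forest}}

This is the classical arrow-exchange argument; see \citet[Section 2]{PT}. Suppress $\theta$ and let $u(i)=Q(r_\phi(i)=m)$. Then $u(1)=0$ and $u(m)=1$, so it suffices to show that $u$ is harmonic at each $i\in T$. Summing over the arrows $(s,j)$ at $i$,
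\[
Z\sum_{(s,j)}w_i(s,j)\bigl[u(j)-u(i)\bigr]
=\sum_{\phi,\,(s,j)}w(\phi)\,w_i(s,j)\bigl[\one\{r_\phi(j)=m\}-\one\{r_\phi(i)=m\}\bigr].
\]
If the path from $j$ in $\phi$ visits $i$, the bracket on the right is zero. Otherwise, let $(s',j')$ be the arrow of $\phi$ at $i$, and form $\phi'$ by putting $(s,j)$ in its place. The paths from $j$ and $j'$ avoid $i$ and are unchanged. So $\phi'$ is a forest, with $r_{\phi'}(i)=r_\phi(j)$ and $r_{\phi'}(j')=r_\phi(i)$. The map $(\phi,s,j)\mapsto(\phi',s',j')$ is an involution on these terms. It preserves the weight and reverses the sign of the bracket, so the sum is zero. \qed

\subsection{Proof of Lemma \ref{lem:spread}}

Let $\Lambda(\phi)\in[\underline\ell^{\,n},\bar\ell^{\,n}]$ be the product of $\ell(s)$ over the $n$ signals in $\phi$, and let $C=Z^L/Z^H$. Then
\begin{equation}\label{eq:LR}
Q^H(i_0,\phi)=C\,\Lambda(\phi)\,Q^L(i_0,\phi).
\end{equation}
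By Lemma \ref{lem:forest}, $\mu_m^H\le C\bar\ell^{\,n}\mu_m^L$ and $C\underline\ell^{\,n}\mu_1^L\le\mu_1^H$. Multiplying these gives \eqref{eq:spread}.

For $n\ge2$, call a forest \emph{high} if $\Lambda=\bar\ell^{\,n}$, \emph{low} if $\Lambda=\underline\ell^{\,n}$, and \emph{mixed} otherwise. Suppose that all four probabilities are positive and \eqref{eq:spread} is an equality. Then both inequalities above are equalities, so $\phi$ is high whenever $r=m$ and low whenever $r=1$. Thus high and low forests both exist, and mixed forests do not. A low forest has some arrow pointing to an absorbing state. Substituting this arrow into a high forest creates no cycle. The resulting forest has one signal with ratio $\underline\ell$ and $n-1\ge1$ signals with ratio $\bar\ell$. It is mixed, a contradiction. \qed

\subsection{The Optimal Payoff}\label{app:value}

Write $\alpha=\mu_m^H$ and $\beta=\mu_1^L$. The receiver's payoff is $p\alpha+(1-p)\beta$, and \eqref{eq:spread} reads
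\begin{equation}\label{eq:ab}
\alpha\beta\le\Gamma(1-\alpha)(1-\beta).
\end{equation}

\emph{The case $\Gamma\le\kappa$.} Adding $(1-\alpha)\beta\le\Gamma(1-\alpha)\beta$ to \eqref{eq:ab} gives $\beta\le\Gamma(1-\alpha)$. If $p\ge\frac12$, then $(1-p)\Gamma\le p$, so the payoff is at most $p$. The case $p\le\frac12$ is symmetric. Starting in the appropriate absorbing state attains $\bar p$.

\emph{Upper bound for $\Gamma>\kappa$.} Put $X=\Gamma-(\Gamma-1)\alpha$ and $Y=\Gamma-(\Gamma-1)\beta$. Both are positive, and \eqref{eq:ab} is equivalent to $XY\ge\Gamma$. By the arithmetic--geometric mean inequality,
\[
p\alpha+(1-p)\beta=\frac{\Gamma-pX-(1-p)Y}{\Gamma-1}\le\frac{\Gamma-2\sqrt{p(1-p)\Gamma}}{\Gamma-1}.
\]
The right side equals the value stated in the theorem. Equality holds exactly when $XY=\Gamma$ and $pX=(1-p)Y$, that is, at the pair $(\alpha^*,\beta^*)$ of Corollary \ref{cor:limits}. This pair makes \eqref{eq:ab} an equality, and it lies in $(0,1)^2$ because $\Gamma>\kappa$.

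\emph{Approaching the bound.} We use the ladder of \citet{LM}, which adapts that of \citet{HC}. Start in state $2$. On $T$, let $h$ move the state up by one and $l$ move it down by one, and ignore other signals. The move into $m$ succeeds only with probability $c\epsilon$, and the move into $1$ only with probability $\epsilon$; a failed move leaves the state unchanged.

The forest with all arrows up has weight $c\epsilon\,\pi^\theta(h)^n$, and the forest with all arrows down has weight $\epsilon\,\pi^\theta(l)^n$. Every other forest uses both exits and has weight $O(\epsilon^2)$. By Lemma \ref{lem:forest}, as $\epsilon\to0$,
\[
\frac{\mu_m^\theta}{\mu_1^\theta}\to c\left(\frac{\pi^\theta(h)}{\pi^\theta(l)}\right)^{n}.
\]
Choose $c>0$ so that the limit for $\theta=H$ is $\alpha^*/(1-\alpha^*)$. The limit for $\theta=L$ is smaller by the factor $\Gamma$, so it equals $(1-\beta^*)/\beta^*$. Hence $(\alpha,\beta)\to(\alpha^*,\beta^*)$, which proves (i).

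\emph{Non-attainment.} If any protocol attained $V_m$, then by Theorem \ref{thm:pars} so would a parsimonious one. It would have $(\alpha,\beta)=(\alpha^*,\beta^*)$, and so satisfy \eqref{eq:spread} with equality and with all four probabilities positive. For $m\ge4$ this contradicts Lemma \ref{lem:spread}. \qed

\section{Proof of Corollary \ref{cor:limits}}

The pairs in $[0,1]^2$ satisfying \eqref{eq:ab} form a compact set. By Section \ref{app:value}, the payoff has the unique maximizer $(\alpha^*,\beta^*)$ on this set. Every limit point of an optimal sequence must be this maximizer. \qed

\section{Proof of Theorem \ref{thm:indecision}}

Since \eqref{eq:ab} binds at $(\alpha^*,\beta^*)$, Corollary \ref{cor:limits} gives
\begin{equation}\label{eq:tight}
\frac{\mu_m^H/\mu_m^L}{\mu_1^H/\mu_1^L}\to\gamma^n.
\end{equation}

\begin{lemma}\label{lem:conc}
Let $m\ge4$. Along an optimal sequence, for each $\theta$, $Q^\theta(\textup{mixed})\to0$, while $Q^\theta(\textup{high})$ and $Q^\theta(\textup{low})$ have positive limits. Moreover, $g(\{1,m\})\to0$.
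\end{lemma}

\begin{proof}
By \eqref{eq:LR}, $\mu_j^H/\mu_j^L$ is $C$ times the $Q^L$-mean of $\Lambda$ given $r=j$. By \eqref{eq:tight}, this mean tends to $\bar\ell^{\,n}$ for $j=m$ and to $\underline\ell^{\,n}$ for $j=1$. As $\Lambda$ takes values in a fixed finite set,
\[
Q^\theta(r=m,\ \phi\text{ not high})\to0,\qquad Q^\theta(r=1,\ \phi\text{ not low})\to0
\]
for $\theta=L$. The same holds for $\theta=H$, because $C\le\underline\ell^{-n}$ and hence $Q^H\le\Gamma Q^L$. The claims about forests now follow from Corollary \ref{cor:limits}. Finally, the two displayed probabilities are at least $g(m)Q^\theta(\text{low})$ and $g(1)Q^\theta(\text{high})$, respectively, so $g(m)$ and $g(1)$ tend to zero.
\end{proof}

\emph{Part (ii).} Let $(s,j)$ be an arrow at $i$ with $j\in\{1,m\}$, and suppose $\ell(s)<\bar\ell$. Substituting it into a high forest gives a mixed forest. The forests that give the same result differ only in their arrow at $i$, and the weights of the arrows at $i$ sum to one. Hence
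\[
\pi^\theta(s)f(i,s)(j)\,Q^\theta(\text{high})\le Q^\theta(\text{mixed}).
\]
If $\ell(s)=\bar\ell$, the same holds with low forests in place of high ones. Lemma \ref{lem:conc} gives $f(i,s)(j)\to0$.

\emph{Part (i).} Here we follow \citet{LM}, and include the cut argument of \citet{HC} on which they rely. Eventually every $N_i^\theta$ is positive. Otherwise we could delete the unvisited states, and Lemma \ref{lem:spread} would bound the ratio in \eqref{eq:tight} by $\gamma^{n-1}$. The expected number of uses of the arrow $(s,j)$ at $i$ is $N_i^\theta w_i^\theta(s,j)$, and its $H$-to-$L$ ratio is $\rho_i\ell(s)$.

We claim that $\rho_{i+1}\le\gamma\rho_i$ for $2\le i\le m-2$. The expected number of exits from a nonempty set $A\subseteq T$ is positive and equals $g(A)$ plus the expected number of entries. Comparing $H$-to-$L$ ratios for $A=\{i+1,\dots,m-1\}$ and for $A=\{2,\dots,i\}$ gives
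\[
\rho_{i+1}\underline\ell\le\max\{1,\rho_i\bar\ell\},\qquad
\rho_i\bar\ell\ge\min\{1,\rho_{i+1}\underline\ell\}.
\]
If $\rho_i\bar\ell<\rho_{i+1}\underline\ell$, these would imply $1\le\rho_i\bar\ell<\rho_{i+1}\underline\ell\le1$. The claim follows.

For $j\in\{1,m\}$, let $b_j=(\mu_j^H-g(j))/(\mu_j^L-g(j))$. This is the $\Pr^L$-mean of $\rho_{m_{\tau-1}}\ell(s_{\tau-1})$ given $\tau\ge1$ and $m_\tau=j$. By \eqref{eq:tight} and Lemma \ref{lem:conc},
\[
\frac{b_m}{\gamma^nb_1}=\frac{b_m}{\rho_{m-1}\bar\ell}\cdot\frac{\rho_2\underline\ell}{b_1}\cdot\prod_{i=2}^{m-2}\frac{\rho_{i+1}}{\gamma\rho_i}\to1.
\]
Each factor is at most one, so each tends to one. In particular, $\rho_{i+1}/\rho_i\to\gamma>1$. Therefore $\rho_i\ell(s)/(\rho_{m-1}\bar\ell)$ is eventually bounded away from one unless $i=m-1$ and $\ell(s)=\bar\ell$. Its conditional mean given absorption in $m$ tends to one, so all other last steps have vanishing conditional probability under $L$. The factor involving $b_1$ gives the corresponding statement for absorption in $1$. Passing from $L$ to $H$ multiplies each conditional probability by $\rho_i\ell(s)/b_j\le\gamma^n$, so both statements also hold under $H$. \qed

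\section{Proof of Theorem \ref{thm:polar}}

Fix $\theta$, suppress it, and write $\mu=\mu_m^\theta$. We first show that
\[
\delta:=\max_{i\in T}|\chi_i-\mu|\to0.
\]
For a nonempty proper subset $A$ of $T$, let $E_A$ be the set of forests in which the transient states with root $m$ are exactly those in $A$. Take a high forest $\phi\in E_A$ and a low forest $\psi$, and exchange their arrows on $A$. No cycle is created, because a path that meets an arrow of $\phi$ follows $\phi$ from then on. Both new forests are mixed. The exchange is injective and preserves the product of the two weights, so
\[
Q(E_A\cap\text{high})\,Q(\text{low})\le Q(\text{mixed})^2.
\]
The same holds with high and low interchanged. By Lemma \ref{lem:conc}, $Q(E_A)\to0$. Lemma \ref{lem:forest} then gives $|\chi_i-\chi_j|\le\sum_AQ(E_A)\to0$ for $i,j\in T$. Since $\mu=\sum_{i\in M}g(i)\chi_i$ and $g(T)\to1$, we obtain $\delta\to0$.

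Let $\tau,\tau'$ be the absorption times of the two copies, and let $I,I'$ indicate absorption in $m$. On $\{\tau<\tau'\}$, the joint history up to time $\tau$ determines $I$, and the conditional mean of $I'$ is $\chi_i$ for some $i\in T$. The event $\{\tau'<\tau\}$ is symmetric. Hence
\[
\bigl|\E[(I-\mu)(I'-\mu)]\bigr|\le\delta+\Pr(\tau=\tau').
\]
Given the signal sequence, the copies are independent, and $\tau'$ equals any particular date with probability at most
\[
\eta:=\max\Bigl\{g(\{1,m\}),\ \max_{i\in T,\,s\in S}f(i,s)(\{1,m\})\Bigr\}.
\]
So $\Pr(\tau=\tau')\le\eta$, and $\eta\to0$ by Lemma \ref{lem:conc} and Theorem \ref{thm:indecision}(ii). Thus
\[
\lambda^\theta=2\mu(1-\mu)-2\,\E[(I-\mu)(I'-\mu)]=2\mu(1-\mu)+o(1).
\]
Corollary \ref{cor:limits} gives the stated limits. \qed

\end{document}
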